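\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem 1}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Examples}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\epsilon}

\title[Trace equivalence in dimension five]{Trace equivalence of words in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free group, Trace equivalence, Character variety, Conjugacy separability}

\begin{document}

\begin{abstract}
We show that an element $u$ of a free group is determined up to conjugacy by its
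traces in representations of dimension five, provided that one of the two
polynomials $t_u\pm2$ is square-free with at most two irreducible factors, where
$t_u$ is the trace of $u$ on $\SL_2$. For any number of simple factors we bound
the number of conjugacy classes with the same traces, independently of the
length of $u$. This is a partial answer to a question of Lawton, Louder and
McReynolds. The result holds in every characteristic other than two, and it
applies to all products of two non-trivial words in disjoint sets of letters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Horowitz \cite{H} discovered that a free group $F$ of rank at least two contains
arbitrarily large sets of pairwise non-conjugate elements having the same trace
in every representation $F\to\SL_2(\C)$. Randol \cite{R} deduced that the length
spectrum of a hyperbolic surface always has unbounded multiplicity. These
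examples and their analogues for actions on trees have been studied extensively;
see \cite{A,KLSS}.

Much less is known in higher dimension. Call $u,v\in F$ \emph{equivalent in
dimension $n$} if $\tr\rho(u)=\tr\rho(v)$ for all $\rho:F\to\SL_n$. Lawton,
Louder and McReynolds \cite{LLM} considered whether, for a fixed $n\geq3$,
equivalent elements must be conjugate, and related this question to the
complexity of separating conjugacy classes in finite quotients. They observed
that Horowitz's examples do not persist in dimension three. The question is
recorded again by Kapovich in \cite[Problem 10.9]{K}. One difficulty is that the
trace functions of distinct conjugacy classes are linearly dependent in each
fixed dimension, see \cite{DK}, so the problem cannot be solved by showing that
they are independent.

In this paper we give a criterion for a word to be determined in dimension five.
It involves the word alone, and only its trace in dimension two. Fix an
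algebraically closed field $k$ of characteristic different from $2$, for example
$k=\C$, and let $t_u$ be the regular function $\sigma\mapsto\tr\sigma(u)$ on
$\Hom(F,\SL_2(k))$. Our main result is the following.

\begin{thm}\label{main}
Let $1\neq u\in F$. Suppose that, for $\e=1$ or for $\e=-1$, the polynomial
$t_u-2\e$ is square-free, with $m$ irreducible factors. Then the elements
equivalent to $u$ in dimension five form at most $2^{(m-1)(m-2)/2}$ conjugacy
classes. In particular, if $m\leq2$, they are all conjugate to $u$.
\end{thm}

Nothing is assumed about the elements with which $u$ is compared, and $u$ may lie
arbitrarily deep in the derived series. For instance, we obtain the following.

\begin{cor}\label{disjoint}
Let $F=F_1*F_2$ and $u=u_1u_2$, with $1\neq u_i\in F_i$. Then every element
equivalent to $u$ in dimension five is conjugate to $u$.
\end{cor}

We stress that this falls short of a full answer to the question of \cite{LLM}.
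We prove nothing about dimensions three and four, nor about words for which both
$t_u-2$ and $t_u+2$ have a repeated factor.

The proof starts from Goldman's description \cite{G} of the differential of a
trace function as a sum of contributions from the points of a loop. We pass to
the second variation at a direct sum of two representations. A suitable
combination of four such variations, in dimensions four and five, becomes a
perfect square when $u$ is parabolic in two given representations $\sigma$ and
$\sigma'$ of dimension two. Its square root is again a sum over the letters of
$u$, but each term is now a function of $\sigma$ times a function of $\sigma'$.
These functions are linearly independent, and the word can be read off from the
subspaces which they span. This last step is an elementary case of the
recognition of band modules, which goes back to Gelfand and Ponomarev \cite{GP}.

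In Section \ref{comparison} we compare the argument with the situation in
dimension two. The last Section \ref{finite} uses positive characteristic to
separate the words in question from all other conjugacy classes in finite
quotients of polynomial size.

\textbf{Notation:} The group $F$ is free on $x_1,\dots,x_r$. All representations
are over $k$, unless other coefficients are specified. For vectors $\xi,\eta$ in
the plane we write $\omega(\xi,\eta)=\det(\xi,\eta)$, and $\xi\eta^\flat$ is the
matrix of the map $\zeta\mapsto\omega(\eta,\zeta)\,\xi$.

\section{The trace polynomial $t_u$}

In this section we collect the properties of $t_u$ that we need, and give examples
of words satisfying the hypothesis of Theorem \ref{main}.

\begin{defn}
Let $R=\Hom(F,\SL_2)=\SL_2^r$, and let $A$ be its coordinate ring. Recall that
$A$ is a unique factorization domain whose only units are the non-zero
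constants. We denote by $\sigma:F\to\SL_2(A)$ the tautological representation,
so that $t_u=\tr\sigma(u)$.

We filter $A$ by the degree in the entries of the matrices $\sigma(x_i)$. The
associated graded ring $\gr A$ is the coordinate ring of the variety of
$r$-tuples of singular $2\times2$ matrices. It is a domain, and so the degree is
additive on products. The degree of a matrix is the largest degree of an entry.
\end{defn}

\begin{lem}\label{degree}
If $g$ is a reduced word of length $N\geq1$, then $\sigma(g)$ has degree $N$, and
its leading term is a singular matrix. If $g$ is cyclically reduced, then $t_g$
has degree $N$.
\end{lem}
\begin{proof}
The entries of $\sigma(x_i^{-1})$ are those of the adjugate of $\sigma(x_i)$, and
so they are linear. Parametrize the $i$-th singular matrix as
$\alpha_i\beta_i^\flat$. Its adjugate is $-\beta_i\alpha_i^\flat$. The degree $N$
part of $\sigma(g)$ is therefore a matrix of rank one, multiplied by one factor
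$\pm\omega(\gamma,\gamma')$ for each pair of consecutive letters, where $\gamma$
and $\gamma'$ are among the $2r$ vectors $\alpha_i,\beta_i$. They are the same
vector exactly when the two letters cancel. Taking the trace adds one more such
factor, for the last and the first letter.
\end{proof}

We will also use Borel's theorem \cite{B}: for $1\neq u\in F$ and $n\geq2$, the
map $\SL_n^r\to\SL_n$ defined by $u$ is dominant, in every characteristic.

\begin{lem}\label{elementary}
Let $u$ and $v$ be equivalent in dimension five. Then, for every $n\leq5$, every
commutative $k$-algebra $B$, and every $\rho:F\to\SL_n(B)$,
$$
\tr\rho(u)=\tr\rho(v)\quad\text{and}\quad\tr\rho(u^{-1})=\tr\rho(v^{-1}).
$$
If $u\neq1$, then $v$ is not conjugate to $u^{-1}$.
\end{lem}
\begin{proof}
Adding trivial summands gives the first equality for $B=k$. Since $\SL_n^r$ is
reduced, it is an identity of regular functions, and so it holds for all $B$.
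The second equality is the first one for the dual representation. If $v$ were
conjugate to $u^{-1}$, all values of $u$ on $\SL_3$ would satisfy
$\tr g=\tr g^{-1}$, contrary to Borel's theorem.
\end{proof}

We end this section with some words to which Theorem \ref{main} applies with
$m=1$.

\begin{exam}\label{examples}
\leavevmode
\begin{itemize}
\item
Let $F=F_1*F_2$ and $u=u_1u_2$, with $1\neq u_i\in F_i$. We claim that $t_u-2\e$
is irreducible for both signs. Write $R=R_1\times R_2$, and let $P$ and $Q$ be
the values of $u_1$ and $u_2$ on $R_1$ and $R_2$. Conjugating the second factor
by $g\in\SL_2$, we see that it suffices to prove that
$$
f=\tr(PgQg^{-1})-2\e
$$
is irreducible on $\SL_2\times R_1\times R_2$. At a general point of
$R_1\times R_2$ the pair $(P,Q)$ is general, by Borel's theorem. The equation
$\tr(PQ')=2\e$ then cuts out a smooth irreducible conic in the conjugacy class of
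$Q$, which is a quadric surface. The map from $\SL_2$ to this class is smooth
with connected fibres, so that $f$ is irreducible as a function of $g$. In any
factorization $f=f_1f_2$, one factor, say $f_1$, is therefore independent of
$g$. At a zero of $f_1$ we have $\tr(PgQg^{-1})=2\e$ for all $g$. Since the
adjoint representation is irreducible, one of $P,Q$ is then $\pm1$, and the other
has trace $\pm2$. The conditions $\tr P=\pm2$ and $\tr Q=\pm2$ define a set of
codimension two in $R_1\times R_2$. Hence $f_1$ is constant.

Thus Corollary \ref{disjoint} follows from Theorem \ref{main}. When both $F_i$
are non-abelian, there are such words in every term of the derived series.
\item
Let $F=\langle a,b\rangle$ and $k=\C$. The invariant functions on $R$ are the
polynomials in $x=t_a$, $y=t_b$, $z=t_{ab}$, and every factor of an invariant
function is invariant. For $u=a^2b^{-1}ab$ we have
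$$
t_u-2=-x(y^2+z^2-xyz)+(x-2).
$$
This is a non-degenerate conic in $y,z$ over $\C(x)$ with coprime coefficients,
and so it is irreducible.
\item
It is useful to have the choice of sign. For $u=[a^2,b]$ the polynomial
$t_u-2=x^2(t_{[a,b]}-2)$ is not square-free. However,
$$
t_u+2=x^2(y^2+z^2-xyz)+(x^2-2)^2
$$
is irreducible, for the same reason as in the previous example.
\end{itemize}
\end{exam}

\section{Parabolic representations}\label{parabolic}

In this section we attach a tensor to a word, and show that it determines the
word up to rotation and inversion. Let $u=a_1\cdots a_N$ be cyclically reduced,
with $N\geq1$ and $a_p=x_{i(p)}^{s_p}$, where $s_p=\pm1$. Put $g_0=1$,
$g_p=a_1\cdots a_p$, and
$$
h_p=\begin{cases}g_{p-1}&\text{if }s_p=1,\\ g_p&\text{if }s_p=-1.\end{cases}
$$
We write $t=t_u$, and assume that $t-2\e$ is square-free. Let $D_1,\dots,D_m$ be
the components of the hypersurface $t=2\e$ in $R$.

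\begin{defn}\label{kappa}
Let $K_a$ be an algebraic closure of the function field of $D_a$, and let
$\K=K_1\times\cdots\times K_m$. We regard $\sigma$ also as a representation over
$\K$. We have
\begin{equation}\label{det}
\det(\sigma(u)-\e)=2-\e t\quad\text{in }A,
\end{equation}
and this is square-free. So the matrix $\sigma(u)-\e$ does not vanish identically
on any $D_a$. Over $K_a$ it is non-zero and nilpotent. Thus there is a vector
$\xi\in\K^2$ with
\begin{equation}\label{xi}
\sigma(u)-\e=\xi\xi^\flat\quad\text{over }\K,
\end{equation}
and each of its $m$ components is unique up to sign. We set
$\xi_p=\sigma(g_p)^{-1}\xi$, so that $\xi_N=\e\xi_0$, and define
$$
\kappa_i(u)=\sum_{p\,:\,i(p)=i}s_p\;\sigma(h_p)^{-1}\xi\otimes\sigma(h_p)^{-1}\xi
\quad\in\ \K^2\otimes_k\K^2 .
$$
Let $\kappa(u)=(\kappa_1(u),\dots,\kappa_r(u))$. Its component $\kappa^{ab}(u)$
on the pair $(D_a,D_b)$ is a vector with $4r$ entries in $K_a\otimes_kK_b$. This
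ring is a domain, because $k$ is algebraically closed.
\end{defn}

\begin{lem}\label{independent}
The vectors $\xi_0,\dots,\xi_{N-1}\in\K^2$ are linearly independent over $k$.
\end{lem}
\begin{proof}
Suppose that $\sum c_p\xi_p=0$, and put $\theta=\sum c_p\,\sigma(g_p)^{-1}$, a
matrix over $A$. By \eqref{xi}, the matrix
$$
\Theta=\theta\,(\sigma(u)-\e)
=\sum_{p=0}^{N-1}c_p\bigl(\sigma(a_{p+1}\cdots a_N)-\e\,\sigma(g_p^{-1})\bigr)
$$
vanishes on every $D_a$. Since $t-2\e$ is square-free, $\Theta=(t-2\e)\,C$ for
some matrix $C$ over $A$. Now $\Theta$ has degree at most $N$, and $t$ has degree
$N$, so that $C$ is constant. It is scalar, because $\Theta$ is equivariant under
conjugation. The degree $N$ part of $\Theta$ is $c_0$ times the leading term of
$\sigma(u)$, and this is singular by Lemma \ref{degree}. Hence $C=0$.

It follows from \eqref{det} that $\theta=0$. But $\sigma(g_p)^{-1}$ has degree
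exactly $p$, and therefore all $c_p$ vanish.
\end{proof}

Notice that $\K$ depends only on $t$ and $\e$. If $v$ is another cyclically
reduced word with $t_v=t$, then it has length $N$ by Lemma \ref{degree}, and
$\kappa(v)$ lies in the same space as $\kappa(u)$.

\begin{prop}\label{reading}
Suppose that $t_v=t$, and that $\kappa(u)=\kappa(v)$ for some choice of the
vectors in \eqref{xi}. Then $u$ is a cyclic rotation of $v$ or of $v^{-1}$.
\end{prop}
\begin{proof}
Let $\Gamma_u$ be the cycle with vertex set $\Z/N$, whose edge from $p-1$ to $p$
is labelled $a_p$, and is labelled $a_p^{-1}$ when traversed backwards. Since $u$
is cyclically reduced, at most one edge with a given label starts or ends at a
given vertex. If an edge labelled $b$ goes from $p$ to $p'$, then
\begin{equation}\label{step}
\sigma(b)^{-1}\xi_p=\pm\xi_{p'}.
\end{equation}
For a letter $b$, let $W_b\subset\K^2$ be the $k$-span of the $\xi_p$ for which
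an edge labelled $b$ starts at $p$.

By Lemma \ref{independent}, the vectors $\sigma(h_p)^{-1}\xi$ with $i(p)=i$ form
a basis of $W_{x_i}$. Hence $W_{x_i}$ is the smallest subspace $W$ with
$\kappa_i(u)\in W\otimes_kW$. Furthermore,
$W_{x_i^{-1}}=\sigma(x_i)^{-1}W_{x_i}$ by \eqref{step}. Thus $\kappa(u)$
determines all the spaces $W_b$, and they are the same for $u$ and for $v$.

Let $\eta_0,\dots,\eta_{N-1}$ be the vectors attached to the vertices of
$\Gamma_v$. They are independent, by Lemma \ref{independent} applied to $v$. For
$0\leq p<N$ we have $\xi_p\in W_{a_{p+1}}$. So $\xi_p$ is a combination of the
$\eta_q$, with $q$ in a non-empty set $S_p$ of vertices of $\Gamma_v$, and an
edge labelled $a_{p+1}$ starts at each vertex of $S_p$. These edges have distinct
endpoints. Applying \eqref{step} to $v$, we see that the endpoints form the set
$S_{p+1}$ of indices occurring in $\xi_{p+1}=\sigma(a_{p+1})^{-1}\xi_p$.

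Starting from any vertex of $S_0$, we obtain a path in $\Gamma_v$ labelled $u$.
It does not backtrack, because $u$ is reduced, and it has length $N$. It
therefore goes exactly once around $\Gamma_v$, in one of the two directions.
\end{proof}

\section{The second variation}\label{variation}

In this section we show that the traces in dimension five determine each
component $\kappa^{ab}(u)$ up to sign, and we prove the main theorem. We begin
with a formula for the second variation of a trace at a direct sum.

Let $B$ be a commutative $k$-algebra, and let $\alpha,\beta$ be representations
of $F$ of determinant one, on free $B$-modules $V_\alpha,V_\beta$. Choose
$X_i\in\Hom(V_\beta,V_\alpha)$ and $Y_i\in\Hom(V_\alpha,V_\beta)$, regarded as
endomorphisms of $V_\alpha\oplus V_\beta$ of square zero. Define a representation
of determinant one over $B[\tau,\tau']$ by
$$
\rho(x_i)=(1+\tau'Y_i)(1+\tau X_i)\cdot(\alpha\oplus\beta)(x_i).
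$$
For $1\leq p\leq N$, put
$$
\tilde X_p=\alpha(h_p)X_{i(p)}\beta(h_p)^{-1},\qquad
\tilde Y_p=\beta(h_p)Y_{i(p)}\alpha(h_p)^{-1}.
$$
Moving the block diagonal factors to the right gives
$\rho(u)=C_1\cdots C_N\cdot(\alpha\oplus\beta)(u)$, where
$$
C_p=\begin{cases}
(1+\tau'\tilde Y_p)(1+\tau\tilde X_p)&\text{if }s_p=1,\\
(1-\tau\tilde X_p)(1-\tau'\tilde Y_p)&\text{if }s_p=-1.
\end{cases}
$$
Write $p\prec q$ if the factor containing $\tilde X_p$ stands to the left of the
factor containing $\tilde Y_q$ in this product, and $p\succ q$ otherwise. Every
pair $(p,q)$, including $p=q$, satisfies exactly one of these two conditions. Let
$H^\pm(\alpha,\beta)$ be the coefficient of $\tau\tau'$ in $\tr\rho(u^{\pm1})$.
Inversion reverses the order of the factors, and so
\begin{equation}\label{hessian}
\begin{aligned}
H^+(\alpha,\beta)&=\sum_{p\prec q}s_ps_q\tr\bigl(\alpha(u)\tilde X_p\tilde Y_q\bigr)
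+\sum_{p\succ q}s_ps_q\tr\bigl(\tilde X_p\,\beta(u)\tilde Y_q\bigr),\\
H^-(\alpha,\beta)&=\sum_{p\prec q}s_ps_q\tr\bigl(\tilde X_p\,\beta(u)^{-1}\tilde Y_q\bigr)
+\sum_{p\succ q}s_ps_q\tr\bigl(\alpha(u)^{-1}\tilde X_p\tilde Y_q\bigr).
\end{aligned}
\end{equation}
By Lemma \ref{elementary}, these quantities are the same for words equivalent in
dimension five, as long as the ranks of $V_\alpha$ and $V_\beta$ add up to at
most five.

\begin{prop}\label{square}
Let $u,v$ be cyclically reduced and equivalent in dimension five, and let
$t-2\e$ be square-free. Then $\kappa^{ab}(v)=\pm\kappa^{ab}(u)$ for all $a,b$.
Moreover, $\kappa^{aa}(v)=\kappa^{aa}(u)$.
\end{prop}
\begin{proof}
Take $B=K_a\otimes_kK_b$. Let $\sigma_1,\sigma_2:F\to\SL_2(B)$ and
$\zeta_1,\zeta_2\in B^2$ be the images of $\sigma$ and $\xi$ under the two maps
$K_a\to B$ and $K_b\to B$. Put $U_j=\sigma_j(u)$. Then
\begin{equation}\label{nil}
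U_j-\e=\zeta_j\zeta_j^\flat,\qquad U_j^{-1}-\e=-\zeta_j\zeta_j^\flat,
\end{equation}
where the second equality follows from $U_j+U_j^{-1}=2\e$. Fix $2\times2$
matrices $X_i,Y_i$ over $B$. We apply \eqref{hessian} twice.

First take $(\alpha,\beta)=(\sigma_1,\sigma_2)$, of total rank four. Here
$$
\tilde X_p=\sigma_1(h_p)X_{i(p)}\sigma_2(h_p)^{-1},\qquad
\tilde Y_q=\sigma_2(h_q)Y_{i(q)}\sigma_1(h_q)^{-1}.
$$
Next let $\mu$ be the representation $X\mapsto\sigma_1(g)X\sigma_2(g)^{-1}$ on
$2\times2$ matrices, and take $(\alpha,\beta)=(\mu,1)$, of total rank five. We
regard $X_i$ as a vector in this representation, and $Y_i$ as the linear form
$X\mapsto\tr(XY_i)$. Under these identifications $\tilde X_p$ and $\tilde Y_q$
are the same matrices as before.

In each of the four resulting expressions, the pair $(p,q)$ contributes a term
$s_ps_q\tr(M\tilde Y_q)$. Abbreviating $\tilde X_p$ to $X$, the matrix $M$ is
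given by the following table.
$$
\begin{array}{c|cccc}
 &H^+(\mu,1)&H^-(\mu,1)&H^+(\sigma_1,\sigma_2)&H^-(\sigma_1,\sigma_2)\\ \hline
p\prec q&U_1XU_2^{-1}&X&U_1X&XU_2^{-1}\\
p\succ q&X&U_1^{-1}XU_2&XU_2&U_1^{-1}X
\end{array}
$$
Consider the combination
$$
H=H^+(\mu,1)+H^-(\mu,1)-\e H^+(\sigma_1,\sigma_2)-\e H^-(\sigma_1,\sigma_2).
$$
The first row of the table gives $(U_1-\e)X(U_2^{-1}-\e)$, and the second gives
$(U_1^{-1}-\e)X(U_2-\e)$. By \eqref{nil}, both are equal to
$-\zeta_1\zeta_1^\flat X\zeta_2\zeta_2^\flat$. The distinction between the two
orders has disappeared, and the double sum becomes a product,
\begin{equation}\label{product}
-H=\Bigl(\sum_ps_p\,\omega(\zeta_1,\tilde X_p\zeta_2)\Bigr)
\Bigl(\sum_qs_q\,\omega(\zeta_2,\tilde Y_q\zeta_1)\Bigr).
\end{equation}
Since $\omega$ is invariant under $\SL_2$, the first factor is
\begin{equation}\label{linear}
\ell_u(X_1,\dots,X_r)=\sum_ps_p\,
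\omega\bigl(\sigma_1(h_p)^{-1}\zeta_1,\;X_{i(p)}\,\sigma_2(h_p)^{-1}\zeta_2\bigr).
\end{equation}
This is the linear form whose coefficients are, up to fixed signs and a fixed
reordering, the entries of $\kappa^{ab}(u)$. The same is true of the second
factor, as a linear form in the $Y_i$.

Now $H$ is the same for $u$ and $v$, for all $X_i$ and $Y_i$. Hence the product
of any two entries of $\kappa^{ab}(u)$ equals the corresponding product for
$\kappa^{ab}(v)$. As $B$ is a domain, $\kappa^{ab}(v)=\pm\kappa^{ab}(u)$.

Finally let $a=b$, and apply the multiplication map $K_a\otimes_kK_a\to K_a$ to
\eqref{linear}. For traceless $X_i$, the result is
\begin{equation}\label{first}
\sum_ps_p\tr\bigl(\sigma(h_p)X_{i(p)}\sigma(h_p)^{-1}\,\sigma(u)\bigr),
\end{equation}
by \eqref{xi}. This is the derivative of $t$ along the variation
$\sigma(x_i)\mapsto(1+\tau X_i)\sigma(x_i)$, at the generic point of $D_a$. It is
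therefore the same for $u$ and $v$. It is non-zero for some choice of the $X_i$,
because $R$ is smooth and $D_a$ is a simple component of $t=2\e$. So the sign is
$+$.
\end{proof}

We can now prove the main theorem.

\begin{mainthm}
Let $1\neq u\in F$, and let $t_u-2\e$ be square-free with $m$ irreducible
factors. Then the elements equivalent to $u$ in dimension five form at most
$2^{(m-1)(m-2)/2}$ conjugacy classes.
\end{mainthm}
\begin{proof}
We may take all words to be cyclically reduced. Let $v$ be equivalent to $u$.
Then $t_v=t_u$ by Lemma \ref{elementary}, and in particular $v\neq1$. Fix a
choice of $\xi$ for $u$, and make a choice for $v$. By Proposition \ref{square},
there are signs $e_{ab}$ with
$$
\kappa^{ab}(v)=e_{ab}\,\kappa^{ab}(u),\qquad e_{aa}=1.
$$
The tensors $\kappa_i$ are symmetric, so we may take $e_{ab}=e_{ba}$. Changing
the sign of the vector chosen for $v$ on the component $D_b$ replaces $e_{ab}$ by
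$-e_{ab}$ for all $a\neq b$. We can thus arrange that $e_{1b}=1$ for every $b$.
This leaves the $(m-1)(m-2)/2$ signs $e_{ab}$ with $1<a<b$.

If two words $v,v'$ give the same signs, then $\kappa(v)=\kappa(v')$. By
Proposition \ref{reading}, the word $v'$ is conjugate to $v$ or to $v^{-1}$. The
second possibility is excluded by Lemma \ref{elementary}. Hence the signs
determine the conjugacy class, and the theorem follows.
\end{proof}

\section{Comparison with dimension two}\label{comparison}

In this section we explain what the higher dimensional traces add to $t_u$, and
where the hypothesis of Theorem \ref{main} enters.

The expression \eqref{first} is Goldman's formula \cite{G} for the differential
of $t_u$, written in terms of the generators. Thus $t_u$ alone determines the
restriction of $\kappa^{aa}(u)$ to the diagonal of $D_a\times D_a$. This
restriction does not determine the word. Indeed, the words
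$$
u=a^2b^{-1}ab,\qquad v=a^2bab^{-1}
$$
form a pair of Horowitz's type. They have the same trace polynomial, and neither
is conjugate to the other or to its inverse. By Examples \ref{examples} the
hypersurface $t=2$ has a single reduced component $D$. The tensors $\kappa(u)$
and $\kappa(v)$ agree on the diagonal, but by Proposition \ref{reading} they
differ on $D\times D$. Dimension five is used in order to leave the diagonal.

The restriction to the values $t=\pm2$ is what makes \eqref{product} a square.
For these values the left and the right eigenvectors of $\sigma(u)$ correspond to
each other under $\omega$, so that the two factors are given by the same tensor.
The assumption that $t-2\e$ is square-free is used three times: to define $\xi$,
to prove Lemma \ref{independent}, and to fix the signs $e_{aa}$. We do not know
how to dispense with it. Nor do we know whether the remaining signs $e_{ab}$ can
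be non-trivial when $m\geq3$. An example would give non-conjugate words that are
equivalent in dimension five.

\section{Finite quotients}\label{finite}

The previous sections apply to $k=\overline{\F}_p$ for any odd prime $p$. We use
this to separate conjugacy classes in small finite groups. The passage from
traces to finite quotients is the one considered in \cite{LLM}.

\begin{thm}
Let $p$ be an odd prime, and suppose that $1\neq u\in F$ satisfies the hypothesis
of Theorem \ref{main} over $\overline{\F}_p$ with $m\leq2$. Let $v$ be an element
not conjugate to $u$, and let $L$ be the larger of the lengths of $u$ and $v$.
Then there are a power $q\leq32pL$ of $p$ and a representation
$\rho:F\to\SL_5(\F_q)$ with $\tr\rho(u)\neq\tr\rho(v)$.
\end{thm}
\begin{proof}
Ten elementary matrices with independent parameters parametrize the lower
unitriangular subgroup $U^-$ of $\SL_5$, and ten others parametrize the upper
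unitriangular subgroup $U^+$. A product of three elementary matrices parametrizes
a dense subset of the subgroup $\SL_2$ attached to a simple root. Multiply the
parametrizations of $U^-$, of the four simple root subgroups $\SL_2$, and of
$U^+$, in this order. We obtain a map $\pi:\mathbb A^{32}\to\SL_5$ defined over
$\F_p$. The closure of its image contains the big cell, so that $\pi$ is
dominant. The entries of $\pi$ and of its matrix inverse have degree at most
$32$.

Substitute independent copies of $\pi$ for the generators. By Theorem \ref{main},
the difference of the traces of $u$ and $v$ becomes a non-zero polynomial over
$\F_p$, of degree at most $32L$. Let $q$ be the least power of $p$ exceeding
$32L$. Then the polynomial does not vanish at all points over $\F_q$, and
$q\leq32pL$.
\end{proof}

For the words of Corollary \ref{disjoint} we may always take $p=3$. Each of them
is thus separated from any other conjugacy class in a finite group of order at
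most $(96L)^{24}$.

\begin{thebibliography}{KLSS}

\bibitem[A]{A} J.~W. Anderson, \emph{Variations on a theme of Horowitz}, in:
Kleinian groups and hyperbolic 3-manifolds (Warwick, 2001), London Math. Soc.
Lecture Note Ser. 299, Cambridge Univ. Press, 2003, 307--341.

\bibitem[B]{B} A. Borel, \emph{On free subgroups of semi-simple groups},
Enseign. Math. (2) 29 (1983), 151--164.

\bibitem[DK]{DK} D. Das and A. Kabiraj, \emph{Non-injectivity of the trace map
for character varieties}, arXiv:2605.18649.

\bibitem[GP]{GP} I.~M. Gelfand and V.~A. Ponomarev, \emph{Indecomposable
representations of the Lorentz group}, Russian Math. Surveys 23 (1968), no.~2,
1--58.

\bibitem[G]{G} W.~M. Goldman, \emph{Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986),
263--302.

\bibitem[H]{H} R.~D. Horowitz, \emph{Characters of free groups represented in the
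two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972),
635--649.

\bibitem[K]{K} I. Kapovich, \emph{On quantitative aspects of trace polynomials},
arXiv:2605.25265.

\bibitem[KLSS]{KLSS} I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain,
\emph{Translation equivalence in free groups}, Trans. Amer. Math. Soc. 359
(2007), 1527--1546.

\bibitem[LLM]{LLM} S. Lawton, L. Louder and D.~B. McReynolds, \emph{Decision
problems, complexity, traces, and representations}, Groups Geom. Dyn. 11 (2017),
165--188.

\bibitem[R]{R} B. Randol, \emph{The length spectrum of a Riemann surface is always
of unbounded multiplicity}, Proc. Amer. Math. Soc. 78 (1980), 455--456.

\end{thebibliography}

\end{document}
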